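\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}

\title[Construction of the Alterfold TQFT by Induction on Dimension]{Construction of the Alterfold Topological Quantum Field Theory by Induction on Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that a reflection positive, homeomorphic invariant and complete finite functional on the $n$-sphere extends to a unitary $n+1$ alterfold TQFT, and of its strong semisimple version over any field. The partition function is built on thickened manifolds $X\times D^{n+1-d}$ by induction on $d=\dim X$. The inductive step consists of a resolution of the identity, a trace formula and a sequence of hyperplane cuts. It needs no transversal triangulation and no theorem on Alexander moves, Pachner moves, handle moves or shellability.
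\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the main theorem of Liu's functional integral construction of topological quantum field theory (TQFT) \cite[Theorem 6.42]{Liu24}. That theorem produces a unitary $n+1$ alterfold TQFT from one linear functional $Z$ on lattice configurations on $S^n$. We prove it for every $n$ under the original hypotheses, including the version over a general field, in Theorem~\ref{Thm: Alterfold TQFT}. We take our definitions from \cite{Liu24} and use none of its results.

Atiyah axiomatized TQFT in \cite{Ati88}. State sums provide examples in dimension 2+1 \cite{TurVir92,BarWes96} and in dimension 3+1 \cite{CraYet93,DouReu18}, and alterfolds were introduced in dimension 2+1 in \cite{LMWW23}. In arbitrary dimension there are two established routes.

Liu defines the partition function by surgery relations along a triangulation transversal to the lattice. He then proves, in turn, invariance under subdivision, invariance under the surgery relations, finite dimensionality and positivity. Feng and Liu carry out this route in detail for equivariant theories \cite{FenLiu26a,FenLiu26b}, using relative transversality theorems and the shellable subdivisions of \cite{AdiBen17}.

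Walker \cite{Wal06,Wal21} starts from skein spaces, under related hypotheses, and defines the partition function by induction on the handle index. Wesley gives a recent account in \cite[Appendix A]{Wes26}. This route rests on the theorem that any two handle decompositions are related by slides and cancellations. For the smooth theory see \cite{Juh18,Hai24}.

Our proof is closest to Walker's, from which we take the skein spaces, the pairing defined by a cylinder and the gluing by dual bases. The difference is that we induct on the dimension of the manifold. At stage $d$ we define the partition function of $X\times D^{n+1-d}$ for \emph{all} $d$-manifolds $X$. When $X$ is cut along a hypersurface, the pairing on that hypersurface is already known to be canonical and to satisfy its own gluing law. This makes gluing associative before any invariance has been proved in dimension $d$. Invariance then comes down to cutting convex cells by hyperplanes, as it does for the Euler characteristic.

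The three conditions on $Z$ enter as follows.
\begin{enumerate}
\item Homeomorphic invariance (HI) gives the partition function of a ball.
\item Complete finiteness (CF), with strong semisimplicity, makes the pairings perfect. It is used only for this purpose.
\item Reflection positivity (RP) implies strong semisimplicity and makes the coefficients in one formula, Equ.~\eqref{Equ: resolution}, positive.
\end{enumerate}

In \S\ref{Sec: Stratified}, we list the textbook piecewise linear (PL) facts that we use, and prove the one general position lemma that we need. In \S\ref{Sec: Functions}, we define skein spaces and recall the hypotheses. Lemma~\ref{Lem: gluing} there is the usual gluing property of skein spaces \cite{Wal06,MorWal12}, and we include a proof.

In \S\ref{Sec: Invariant}, we carry out the induction. The computation of norms by global dimensions in Lemma~\ref{Lem: handle} is adapted from \cite{Wal21,Liu24}. The bracket in Prop.~\ref{Prop: wheel} imitates the inner product of a Hilbert module. Bisection of a cell appears as a move in \cite{Kir12}, where its sufficiency is deduced from Alexander's theorem. We use hyperplane cuts instead, a classical device in the theory of valuations on polytopes \cite{PerSal70,Gro78}.

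In \S\ref{Sec: TQFT}, we read off the alterfold TQFT and its unitarity.

\section{Labelled Stratified Manifolds}\label{Sec: Stratified}

\subsection{Piecewise Linear Manifolds}

Manifolds are compact and PL, possibly empty or with boundary. Maps and isotopies are PL. We write $D^k=[-1,1]^k$ and $I=[0,1]$, and $\bar F$ for $F$ with the opposite orientation. We use the following facts from \cite{RouSan72,Hud69}.

\begin{enumerate}
\item[(P1)] A map of compact polyhedra is simplicial for suitable triangulations, in which finitely many given subpolyhedra are subcomplexes. Links are PL invariants. Every manifold is built from $\emptyset$ by attaching handles.
\item[(P2)] Collars exist and are unique up to isotopy fixing the boundary. A stratification which is a product in a local collar at every boundary point is a product in a global collar. (The usual patching of local collars moves points only along collar lines.)
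\item[(P3)] In a closed manifold, the closed complement of a codimension zero submanifold is a manifold. For a ball in a sphere it is a ball. Two $d$-balls meeting in a $(d-1)$-ball of their boundaries form a ball. Equally oriented embeddings of a $d$-ball in the interior of a connected $d$-manifold are ambient isotopic. A regular neighbourhood of a cone in a manifold is a ball.
\item[(P4)] Given an open cover of a closed manifold, a homeomorphism isotopic to the identity is a finite product of homeomorphisms, each isotopic to the identity with compact support in a member of the cover \cite{HudZee64}, \cite[Chapter VI]{Hud69}.
\end{enumerate}

\subsection{Diagrams}

Fix a local shape set $LS_\bullet$ and a label space $L$ over a field $\K$, as in \cite[\S2]{Liu24}.

\begin{definition}
A \emph{diagram} $x$ on an oriented $n$-manifold $F$ is an $L$-labelled regular stratified manifold with support $F$. Thus $x$ is a filtration of $F$ by subpolyhedra. Near an interior point of a $k$-dimensional stratum it is $\Lambda\mathcal S\times D^k$, where $\Lambda\mathcal S$ is the cone on some $\mathcal S\in LS_k$. In some collar of $\partial F$ it is a product $\partial x\times I$. Finitely many interior points, including the $0$-dimensional strata, carry labels from $L$.

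A \emph{slice} on an $(n-j)$-manifold is a stratification $q$ such that $q\times D^j$ is a diagram without labels.
\end{definition}

A label comes with a chart around its point. Shrinking the chart is a stratum-preserving isotopy, so we regard the label as sitting at the point.

A slice is itself a regular stratified manifold. Indeed, the $j$-fold suspension of its link at an interior point is the $k$-fold suspension of some $\mathcal S\in LS_k$. Passing $j$ times to the link of a suspension point shows that this link is the $(k-j)$-fold suspension of $\mathcal S$. The same argument applies at boundary points.

Suppose $F$ and $G$ meet in a codimension zero submanifold $Q$ of their boundaries. Suppose diagrams $x$ on $F$ and $y$ on $G$ restrict to the same slice on $Q$, and to slices on the rest of the two boundaries. By (P2), $x\cup y$ is a diagram. We say that it can be \emph{cut} along $Q$.

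\begin{lemma}\label{Lem: general position}
Suppose $Q$ is a manifold, $Q\times\R^j$ is an open subset of $F$ with $j\geq1$, and $x$ is a diagram or a slice on $F$.
\begin{enumerate}
\item An isotopy of $F$ carries $x$ to an unlabelled product near $Q\times D^j$. If $\partial x$ is already a product near $\partial Q\times D^j$, the isotopy can be chosen to preserve the stratification $\partial x$ at all times.
\item If $j=1$, then $x$ can be cut along $Q\times\{t\}$ for all but finitely many $t\in D^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cube $C$ slightly larger than $D^j$. Make the projection $f:Q\times C\to C$ simplicial, with the filtration and the labelled points as subcomplexes. Let $t$ be interior to a $j$-simplex of $C$, and let $U$ be a small cube centred at $t$. The convex cell complexes
$$\{\sigma\cap f^{-1}(U')\}\qquad\text{and}\qquad\{(\sigma\cap f^{-1}(t))\times U'\},$$
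where $\sigma$ is a simplex and $U'$ is a face of $U$, have the same face poset. Derive both at points lying over the centres of the faces $U'$. The resulting simplicial isomorphism has the form $(p,u)\mapsto(g_u(p),u)$ and carries $q\times U$ to $x|_{Q\times U}$, where $q=x|_{Q\times\{t\}}$. This proves (2).

For (1), replace $g_u$ by $g_ug_t^{-1}$, so that $g_t$ is the identity. Choose $\varphi:C\to U$ equal to the identity on $U$ and to $t$ near $\partial C$. The map $(p,u)\mapsto(g_{\varphi(u)}^{-1}(p),u)$ makes $x$ a product on $Q\times U$, and contracting $\varphi$ to $t$ joins it to the identity. Now enlarge $U$ to a neighbourhood of $D^j$ by an isotopy of $C$. If $\partial x=s\times C$ on $\partial Q\times C$, then every $g_u$ preserves $s$, so both isotopies preserve $\partial x$.
\end{proof}

\section{Hyper-Sphere Functions}\label{Sec: Functions}

\subsection{Skein Spaces}

\begin{definition}
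An \emph{$S^n$ functional} is a linear functional $Z$ on the span of diagrams on $S^n$, multilinear in the labels, which satisfies (HI): it is invariant under orientation preserving homeomorphisms. It is therefore defined on every oriented $n$-sphere.

A linear combination $x$ of diagrams on an $n$-ball with a common boundary is \emph{null} if $Z(x\cup y)=0$ for all diagrams $y$ on the complementary ball.
\end{definition}

\begin{definition}
For a slice $c$ on $\partial F$, the \emph{skein space} $\Sk(F;c)$ is the span of diagrams on $F$ with boundary $c$, modulo isotopies fixing $\partial F$ and null vectors placed in interior balls. We omit $c$ when it is understood.
\end{definition}

Homeomorphisms and gluing act on skein spaces. Disjoint union corresponds to tensor product, and $\Sk(\emptyset)=\K$. By (P3), $Z$ descends to the skein space of a sphere.

For a diagram $a$ on $\partial F\times I$, let $xa$ be $x\cup a$ shrunk back into $F$ along a collar. We write $ay$ when $a$ is attached at its other end. By (P2), these are well defined associative actions on skein spaces, and $x(\partial x\times I)=x$. In particular a null vector on a ball can be pushed into the interior. So the skein space of a ball is the quotient by null vectors, denoted by $\tilde V$ in \cite{Liu24}.

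If $a$ is given only on $Q\times I$, with $Q\subset\partial F$, and is a product $s\times I$ on $\partial Q\times I$, then we extend it by a product over the rest of $\partial F\times I$.

\begin{lemma}\label{Lem: collar}
\begin{enumerate}
\item An isotopy of $F$ which preserves the stratification $c$ at all times acts trivially on $\Sk(F;c)$.
\item If $F$ and $G$ are glued along $Q$, then $xa\cup y=x\cup ay$ for $a$ on $Q\times I$ as above.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases attach a product collar to the boundary of the whole manifold, which changes no skein class. In (1), damp the isotopy out across this collar. The damped isotopy preserves $c\times I$ and fixes the new boundary. In (2), slide the block $a$ across $Q$. The slide can be damped out beside $\partial Q$, where the diagram is the product of $s$ with a planar region.
\end{proof}

\begin{lemma}\label{Lem: gluing}
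Suppose $M=G_1\cup_\Sigma G_2$ is a closed oriented $n$-manifold. Suppose we are given bilinear forms $b$ on $\Sk(G_1;c)\times\Sk(G_2;c)$ for all $c$, with $b(x_1a,x_2)=b(x_1,ax_2)$ for all diagrams $a$ on $\Sigma\times I$. Then there is a unique linear functional on $\Sk(M)$ with $x_1\cup x_2\mapsto b(x_1,x_2)$.
\end{lemma}

\begin{proof}
Fix a bicollar of $\Sigma$. By Lemma~\ref{Lem: general position}, a diagram on $M$ can be cut along all but finitely many levels $\Sigma\times\{t\}$. Cut it at one of them, rescale the bicollar and apply $b$. The part between two such levels is a diagram $a$ on $\Sigma\times I$, so the value does not depend on the level.

It follows that the value respects any isotopy or null relation whose support misses a level, since we may cut near that level. By (P4), it respects all isotopies. It then respects all null relations, since a ball can be made small by an isotopy. Uniqueness follows from Lemma~\ref{Lem: general position}.
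\end{proof}

\subsection{Idempotents and Global Dimensions}

We recall the remaining definitions from \cite[\S\S4--5]{Liu24}. Let $k+m=n$ with $m\geq1$, and let $\cD$ be a slice on $D^k$ with boundary $s$. Put
$$R(\cD)=\Sk\big(D^k\times D^m;\partial(\cD\times D^m)\big).$$
This is an algebra under stacking in the last coordinate, with unit $\cD\times D^m$. It is commutative for $m\geq2$.

To \emph{insert} $a\in R(\cD)$ in an oriented product $\cD\times U$, where $U$ is an $m$-manifold, choose an embedding $D^m\to U$ for which $D^k\times D^m\to D^k\times U$ preserves orientation, and place $a$ on its image. By (P3) and Lemma~\ref{Lem: collar}, the result depends only on the component of $U$. This convention also tells us how to read $a$ on an oppositely oriented manifold.

The trace $\Tr(a)$ is the value of $Z$ on $\partial(\cD\times D^{m+1})$ with $a$ inserted in $\cD\times S^m$. The form $\Tr(ab)$ is symmetric by isotopy, and non-degenerate by the definition of null vectors.

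If also $\partial\cD'=s$, an \emph{annular vector} is a skein vector $T$ on $D^k\times I\times S^{m-1}$ with boundary $(\cD\cup s\times I\cup\cD')\times S^{m-1}$. Surrounding by $T$ is a linear map $R(\cD')\to R(\cD)$.

\begin{definition}
An \emph{indecomposable $k$-morphism} of type $\cD$ is a minimal idempotent $\alpha\in R(\cD)$. Two of them with the same boundary $s$ are \emph{annular equivalent} if each is the image of the other under an annular vector. We write $\Irr(s)$ for any set of representatives of the classes.

Condition (CF) says that skein spaces of $n$-balls are finite dimensional and that every $\Irr(s)$ is finite.
\end{definition}

Suppose $m\geq2$ and $\mathcal E$ is a slice on $D^k\times I$ with boundary $\partial(\cD\times I)$. Inserting $\alpha$ in the collars of the two ends of $\mathcal E\times D^{m-1}$ gives central idempotents $\alpha_-,\alpha_+\in R(\mathcal E)$. A minimal idempotent $\beta\in R(\mathcal E)$ is an \emph{$\alpha$-$\alpha$ bimodule} if $\alpha_-\beta\alpha_+=\beta$. Otherwise $\alpha_-\beta\alpha_+=0$.

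\begin{definition}
The \emph{global dimension} of $\alpha$ is $\mu(\alpha)=1$ if $m=1$, and
\begin{equation}\label{Equ: mu}
\mu(\alpha)=\sum_\beta\frac{\Tr(\beta)^2}{\mu(\beta)}
\end{equation}
if $m\geq2$, where $\beta$ runs over representatives of the annular classes of $\alpha$-$\alpha$ bimodules. We call $Z$ \emph{strong semisimple} if every $R(\cD)$ is a direct sum of matrix algebras over $\K$ and every $\mu(\alpha)$ is non-zero.
\end{definition}

\begin{definition}
Let $\K=\mathbb C$. A \emph{reflection} $\theta$ acts on labels, and thereby gives an antilinear involution from vectors on $F$ to vectors on $\bar F$ which commutes with gluing and homeomorphisms. Condition (RP) says that $Z(\theta x)=\overline{Z(x)}$ on the sphere and that $Z(x\cup\theta x)\geq0$ for $x$ on a ball.
\end{definition}

Under (RP), $\theta$ preserves null vectors, so it acts on skein spaces. The algebra $R(\cD)$ is then a $*$-algebra, where $\theta$ takes an insertion of $a$ to an insertion of $a^*$.

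We need two more pieces of notation. Let $\pi_\alpha$ be the product annulus $\cD\times I\times S^{m-1}$ with $\alpha$ inserted in each component, so that $\pi_\alpha a=\alpha a\alpha$. For $\alpha'$ of type $\cD'$, put
$$\tau_{\alpha\alpha'}(T)=\Tr(\alpha\cdot T\alpha').$$
This is the value of $Z$ on the sphere $\partial(D^k\times I\times D^m)$, with $T$ on the annulus, $\alpha$ and $\alpha'$ inserted in the two ends, and $s\times I\times D^m$ on the rest. In this form it makes sense for both orientations of the annulus, which are exchanged by a reflection of $D^m$.

\begin{lemma}\label{Lem: Schur}
Suppose every $R(\cD)$ is a direct sum of matrix algebras over $\K$. Then $\Tr(\alpha)\neq0$ and
\begin{equation}\label{Equ: pi}
\pi_\alpha a=\frac{\Tr(\alpha a)}{\Tr(\alpha)}\,\alpha .
\end{equation}
If $\tau_{\alpha\alpha'}\neq0$, then $\alpha$ and $\alpha'$ are annular equivalent.
\end{lemma}

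\begin{proof}
We have $\alpha a\alpha\in\K\alpha$. If $\Tr(\alpha)=0$, then $\Tr(\alpha a)=0$ for all $a$, contrary to non-degeneracy. Taking traces gives \eqref{Equ: pi}. If $\tau_{\alpha\alpha'}(T)\neq0$, then $\pi_\alpha T\alpha'$ is a non-zero multiple of $\alpha$. Reflecting both $I$ and one coordinate of $D^m$ exchanges the roles of $\alpha$ and $\alpha'$.
\end{proof}

\begin{lemma}\label{Lem: RP}
Conditions (RP) and (CF) imply strong semisimplicity, with $\Tr(\alpha)>0$ and $\mu(\alpha)>0$. Every annular class then contains a self-adjoint idempotent.
\end{lemma}

\begin{proof}
The form $\Tr(ab^*)$ is positive definite, so $R(\cD)$ is a finite dimensional $C^*$-algebra. The range projection $p$ of $\alpha$ is minimal, and $\Tr(\alpha)=\Tr(\alpha p)=\Tr(p)>0$. By Lemma~\ref{Lem: Schur}, $p$ is equivalent to $\alpha$. The sum \eqref{Equ: mu} is non-empty, since $\alpha$ is itself a bimodule of type $\cD\times I$. So $\mu(\alpha)>0$ by induction on $m$.
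\end{proof}

\section{Quantum Invariant}\label{Sec: Invariant}

In this section $Z$ is a complete finite, strong semisimple $S^n$ functional.

\subsection{Thickened Manifolds}

A manifold $X$ of dimension $d\leq n+1$ will always come with a ball $D$ of dimension $n+1-d$ and an orientation of $X\times D$. A \emph{functional on $X$} means a linear functional on $\Sk(\partial(X\times D))$. For example, $Z$ is a functional on every ball. We will construct a functional $Z_X$ on every $X$.

\begin{definition}
Suppose $F=Y\times D$ is an oriented $n$-manifold, and $Z_Y$ is given for the thickening $F\times I=Y\times(D\times I)$. The \emph{pairing of $Y$} is
$$\langle x,y\rangle=Z_Y(x\cup c\times I\cup y),\qquad x\in\Sk(F;c),\ y\in\Sk(\bar F;c).$$
It is \emph{perfect} if, for every $c$, both spaces are finite dimensional and it is non-degenerate. In that case $e$ and $e^\vee$ denote elements running over dual bases.
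\end{definition}

By isotopy,
\begin{equation}\label{Equ: balanced}
\langle xa,y\rangle=Z_Y(x\cup a\cup y)=\langle x,ay\rangle .
\end{equation}

\begin{definition}
A \emph{splitting} $X=X_1\cup_YX_2$ is a union of two $d$-manifolds whose intersection $Y$, the \emph{wall}, is a $(d-1)$-manifold in the boundary of each. Put $F=Y\times D$, and write $\partial(X_1\times D)=G_1\cup\bar F$ and $\partial(X_2\times D)=F\cup G_2$. Suppose the pairing of $Y$ is perfect. For functionals $\lambda_i$ on $X_i$, define a functional on $X$ by
\begin{equation}\label{Equ: star}
(\lambda_1*\lambda_2)(x_1\cup x_2)=\sum_e\lambda_1(x_1\cup e^\vee)\,\lambda_2(e\cup x_2),\qquad x_i\in\Sk(G_i;c).
\end{equation}
\end{definition}

By \eqref{Equ: balanced}, a collar diagram can be moved from one factor of $\sum e^\vee\otimes e$ to the other. So $\lambda_1*\lambda_2$ is well defined by Lemma~\ref{Lem: gluing}.

\begin{theorem}\label{Thm: invariant}
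There are functionals $Z_X$ on all manifolds $X$ of dimension at most $n+1$ with the following properties.
\begin{enumerate}
\item[(a)] They are invariant under orientation preserving product homeomorphisms $X\times D\to X'\times D'$.
\item[(b)] $Z_\emptyset=1$, and $Z_X=Z$ if $X$ is a ball.
\item[(c)] $Z_{Y\times I}=Z_Y$, under $(Y\times I)\times D=Y\times(I\times D)$.
\item[(d)] The pairing of every $Y$ of dimension at most $n$ is perfect.
\item[(e)] $Z_X=Z_{X_1}*Z_{X_2}$ for every splitting.
\end{enumerate}
\end{theorem}

The rest of this section is the proof. \emph{Stage $d$} is the statement that the functionals exist in dimensions at most $d$ and satisfy (a), (b), (c), (e) there, and that (d) holds in dimensions less than $d$. At stage $0$, $X$ is a finite set, walls are empty, and $Z_X$ is a product of copies of $Z$.

Let $1\leq d\leq n+1$ and assume stage $d-1$. Applying (a) to the reflection of $I$ shows that the pairings are symmetric, $\langle x,y\rangle=\langle y,x\rangle$. Hence $*$ is commutative.

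\subsection{Resolution of the Identity}

Suppose $\dim Y\leq d-1$ and $Y$ is obtained from $Y'$ by attaching a handle of index $m\geq1$. Put $k=n-m$. Thickening to dimension $n$ gives
$$F=F'\cup h,\qquad h=D^k\times D^m,\qquad F'\cap h=D^k\times S^{m-1}.$$
A collar extends $h$ to an open subset $D^k\times\R^m$ of $F$. Isotopies of $F$ preserve the pairing. So by Lemma~\ref{Lem: general position}, applied in $\partial F$, it is enough to consider boundary conditions $c$ which are a product $s\times D^m$ on and near $S^{k-1}\times D^m$. For $\alpha\in\Irr(s)$ of type $\cD$, let $c_\alpha$ be the slice on $\partial F'$ which is $\cD\times S^{m-1}$ on $F'\cap h$ and agrees with $c$ elsewhere.

\begin{lemma}\label{Lem: handle}
The vectors $x\cup\alpha$, with $\alpha\in\Irr(s)$ and $x\in\Sk(F';c_\alpha)$, span $\Sk(F;c)$. There are annular vectors $\Omega_\alpha$ such that, for $\alpha,\alpha'\in\Irr(s)$,
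\begin{equation}\label{Equ: handle}
\langle x\cup\alpha,\,y\cup\alpha'\rangle=\delta_{\alpha\alpha'}\langle x\Omega_\alpha,y\rangle,
\qquad \tau_{\alpha\alpha}(\Omega_\alpha)=\mu(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas~\ref{Lem: general position} and \ref{Lem: collar}, every diagram is equivalent to some $x\cup(\cD\times D^m)$. The unit $\cD\times D^m$ is a sum of minimal idempotents. Each of these is $T\alpha$ for some $\alpha\in\Irr(s)$, and $x\cup T\alpha=xT\cup\alpha$. This proves the first claim.

Apply (e) to the splitting of $Y$ into $Y'$ and the handle. The thickened wall is the annulus $D^k\times I\times S^{m-1}$. By (c), its pairing is that of $S^{m-1}$. With $T,T^\vee$ running over dual bases, we get
$$\langle x\cup\alpha,\,y\cup\alpha'\rangle=\sum_T\langle xT,y\rangle\,\tau_{\alpha\alpha'}(T^\vee).$$
By Lemma~\ref{Lem: Schur}, this vanishes unless $\alpha=\alpha'$. Put $\Omega_\alpha=\sum_T\tau_{\alpha\alpha}(T^\vee)T$. It remains to prove
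\begin{equation}\label{Equ: norm}
\sum_T\tau_{\alpha\alpha}(T)\,\tau_{\alpha\alpha}(T^\vee)=\mu(\alpha),
\end{equation}
which we do by induction on $m$.

For $m=1$, the annulus consists of two balls. Its skein space is $R(\cD)\otimes R(\cD)$, with the trace pairing on each factor, and
$$\tau_{\alpha\alpha}(a\otimes b)=\Tr(\alpha a\alpha b)=\Tr(\alpha a)\Tr(\alpha b)/\Tr(\alpha).$$
Since $\sum_a\Tr(\alpha a)\Tr(\alpha a^\vee)=\Tr(\alpha)$, the sum \eqref{Equ: norm} is $1$.

For $m\geq2$, apply the lemma to $S^{m-1}$, regarded as a ball with an $(m-1)$-handle, and to the slice $s'=\partial(\cD\times I)$. For $\beta\in\Irr(s')$ of type $\mathcal E$, let $[\beta]=\beta\cup\beta$. This is $\mathcal E\times S^{m-1}$ with $\beta$ inserted. By \eqref{Equ: pi}, each $x\cup\beta=x\pi_\beta\cup\beta$ is a multiple of $[\beta]$, so the $[\beta]$ span. By \eqref{Equ: handle},
$$\langle[\beta],[\beta']\rangle=\delta_{\beta\beta'}\,\tau_{\beta\beta}(\Omega_\beta)=\delta_{\beta\beta'}\,\mu(\beta).$$
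Thus $[\beta]$ and $[\beta]/\mu(\beta)$ are dual bases of the annular vectors. Sliding the two copies of $\alpha$ from the ends onto the annulus gives $\tau_{\alpha\alpha}([\beta])=\Tr(\alpha_-\beta\alpha_+)$. This is $\Tr(\beta)$ if $\beta$ is an $\alpha$-$\alpha$ bimodule, and $0$ otherwise. Choose $\Irr(s')$ to contain the representatives used in \eqref{Equ: mu}. Then \eqref{Equ: norm} is exactly \eqref{Equ: mu}.
\end{proof}

\begin{proposition}\label{Prop: perfect}
The pairing of every $(d-1)$-manifold $Y$ is perfect.
\end{proposition}

\begin{proof}
We induct on the number of handles. The pairing of a ball is perfect by (CF) and the definition of null vectors. A $0$-handle tensors the pairing with that of a ball, by (e).

For a handle of index $m\geq1$, we claim that every $u\in\Sk(F;c)$ satisfies
\begin{equation}\label{Equ: resolution}
u=\sum_{\alpha\in\Irr(s)}\frac{\Tr(\alpha)}{\mu(\alpha)}\sum_e\langle u,e^\vee\cup\alpha\rangle\;e\cup\alpha,
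\end{equation}
where $e$ runs over a basis of $\Sk(F';c_\alpha)$. It suffices to take $u=x\cup\alpha=x\pi_\alpha\cup\alpha$. By \eqref{Equ: handle} only this $\alpha$ contributes, and by \eqref{Equ: pi} its inner sum is
$$x\pi_\alpha\Omega_\alpha\cup\alpha=x\cup\pi_\alpha\Omega_\alpha\alpha=\frac{\mu(\alpha)}{\Tr(\alpha)}\,x\cup\alpha .$$
This proves \eqref{Equ: resolution}. The sum is finite, so $\Sk(F;c)$ is finite dimensional and has no non-zero vector orthogonal to $\Sk(\bar F;c)$. The same holds with $F$ and $\bar F$ exchanged.
\end{proof}

\subsection{Associativity}

The operation $*$ is now defined for every splitting of a $d$-manifold.

\begin{lemma}\label{Lem: balls}
If $X_1$, $X_2$ and the wall $Y$ are balls, then $X$ is a ball and $Z*Z=Z$.
\end{lemma}

\begin{proof}
By (P3), $X$, $G_1$ and $G_2$ are balls. Identify $G_1$ with $F$ and $G_2$ with $\bar F$ relative to the boundary. The claim becomes $\langle x_1,x_2\rangle=\sum_e\langle x_1,e^\vee\rangle\langle e,x_2\rangle$.
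\end{proof}

\begin{definition}
A \emph{wheel} is a $d$-manifold $X$ written as a union of $d$-manifolds $X_1,\dots,X_l$, with $l\geq3$ and indices modulo $l$, as follows. Neighbours $X_i,X_{i+1}$ form a splitting with wall $Y_i$. There is a $(d-2)$-manifold $P$ contained in every $\partial Y_i$. Any two walls, and any two pieces which are not neighbours, meet exactly in $P$.
\end{definition}

Any of these manifolds may be empty. We only need $l=3$ and $l=4$.

\begin{proposition}\label{Prop: wheel}
Let $\lambda_i$ be arbitrary functionals on the pieces $X_i$ of a wheel. All ways of successively gluing neighbours by $*$ give the same functional on $X$.
\end{proposition}

\begin{proof}
We show that every order of gluing computes the same trace.

Put $Q=P\times D$ and $F_i=Y_i\times D$, oriented so that $\partial(X_i\times D)=G_i\cup\bar F_i\cup F_{i-1}$, where $G_i$ is the part lying in $\partial(X\times D)$. Collars identify a neighbourhood of $\partial Q$ in $\partial(X\times D)$ with $\partial Q\times\R^2$, with the $G_i$ as sectors. Apply Lemma~\ref{Lem: general position} to $\partial Q$, and then to the hypersurfaces $G_i\cap G_{i+1}$ outside $\partial Q\times D^2$. It is then enough to evaluate on a diagram $x=x_1\cup\dots\cup x_l$, where $x_i$ is a diagram on $G_i$ and $x=s\times D^2$ near $\partial Q$. We fix $x$. It determines the boundary conditions on $\partial F_i$ outside $Q$, while the slices on $Q$ with boundary $s$ may vary.

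Skein vectors $a,b$ on $Q\times I$ with side boundary $s\times I$ can be stacked when their ends match. They act on vectors $u$ on $F_i$ from the left, and on vectors $v$ on $\bar F_i$ from the right. When the two ends of $a$ agree, let $\tr(a)$ be the value of $Z_P$ on $\partial(Q\times I^2)$, with $a$ closed up around $Q\times\partial I^2$. By isotopy, $\tr(ab)=\tr(ba)$ is the pairing of $P$, which is perfect. So we can define a vector $[u,v]$ on $Q\times I$ by
$$\tr(a[u,v])=\langle va,u\rangle=\langle v,au\rangle\qquad\text{for all }a.$$
It follows that $[au,vb]=a[u,v]b$ and $\langle v,u\rangle=\tr[u,v]$.

Let $i\neq j$, and let $v,u,v',u'$ be vectors on $\bar F_i,F_j,\bar F_j,F_i$ respectively. Property (e) for the $(d-1)$-manifold $Y_i\cup_PY_j$ says that
\begin{equation}\label{Equ: two walls}
\langle v\cup u,\,v'\cup u'\rangle=\sum_a\langle va^\vee,u'\rangle\langle v',au\rangle=\tr\big([u',v][u,v']\big).
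\end{equation}

By Prop.~\ref{Prop: perfect}, the functional $\lambda_i(x_i\cup\,\cdot\,)$ is the pairing with a vector on $\bar F_{i-1}\cup F_i$. By Lemmas~\ref{Lem: general position} and \ref{Lem: collar}, that vector is a sum of vectors cut along $Q$. All expressions below are multilinear, so we write just one term $v_{i-1}\cup u_i$, and say that it \emph{represents} $\lambda_i$.

We claim that $\lambda_1*\lambda_2$ is represented by $v_0[u_1,v_1]\cup u_2$. It suffices to test on vectors $v'\cup u'$ on $\bar F_2\cup F_0$. By \eqref{Equ: star} and \eqref{Equ: two walls},
\begin{align*}
(\lambda_1*\lambda_2)(x_1\cup x_2\cup v'\cup u')
&=\sum_e\langle v_0\cup u_1,\,e^\vee\cup u'\rangle\,\langle v_1\cup u_2,\,v'\cup e\rangle\\
&=\sum_e\langle e^\vee,[u',v_0]u_1\rangle\,\langle v_1[u_2,v'],e\rangle\\
&=\tr\big([u',v_0][u_1,v_1][u_2,v']\big).
\end{align*}
By \eqref{Equ: two walls}, this is the claim. The same rule applies to every gluing until two pieces remain. By \eqref{Equ: star}, the last gluing pairs their representing vectors. So in any order, the value on $x$ is
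$$\tr\big([u_1,v_1][u_2,v_2]\cdots[u_l,v_l]\big).\qedhere$$
\end{proof}

\subsection{Hyperplane Cuts}

Let $\Delta$ be a triangulation of a $d$-manifold $X$, with barycentric coordinates $t_v$. The dual cell of a vertex $v$ is the ball
$$v^*=\{t_v\geq t_w\text{ for all }w\},$$
which is the star of $v$ in the barycentric subdivision. For a set $U$ of vertices, $N(U)=\bigcup_{v\in U}v^*$ is a regular neighbourhood of the full subcomplex on $U$.

These sets fit together as manifolds. To see this, partition the vertices into sets $U_i$ and put $g_i=\max_{v\in U_i}t_v$. Then $N(U_i)$ is the set where $g_i$ is largest. Near an interior point of a simplex $\rho$, $X$ is the product of an open part of $\rho$ and the cone on the link of $\rho$, with the differences $t_v-t_w$ for $v,w\in\rho$ as coordinates on the first factor. Only the $U_i$ which meet $\rho$ matter there. The differences of their $g_i$, together with the differences within each $U_i$, are again PL coordinates. So locally the $N(U_i)$ are the sectors $\{g_i\text{ is largest}\}$ of a Euclidean space, times a manifold, and a subcomplex of $\Delta$ restricts only the second factor. In particular, two disjoint sets of vertices give a splitting, and three give a wheel.

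\begin{definition}
Let $Z_\Delta(U)$ be the functional on $N(U)$ obtained by gluing the functionals $Z$ on the balls $v^*$, $v\in U$. When $U$ consists of all vertices, we write $Z_\Delta$.
\end{definition}

By commutativity and Prop.~\ref{Prop: wheel} with $l=3$, the order and the bracketing do not matter.

\begin{lemma}\label{Lem: dual cells}
\begin{enumerate}
\item If $X=X_1\cup_YX_2$ is a splitting into subcomplexes $\Delta_1,\Delta_2$, then $Z_\Delta=Z_{\Delta_1}*Z_{\Delta_2}$.
\item Suppose $U\neq\emptyset$ can be ordered so that, for each vertex $v$ after the first, the earlier vertices span a cone in the link of $v$. Then $N(U)$ is a ball and $Z_\Delta(U)=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $Z_i(U)$ for the functional defined by $\Delta_i$ on $N(U)\cap X_i$. We prove $Z_\Delta(U)=Z_1(U)*Z_2(U)$ by induction on $|U|$. For one vertex this is Lemma~\ref{Lem: balls} if the vertex lies in $Y$, and is trivial otherwise. When a vertex $v$ is added, the four sets $N(U)\cap X_i$ and $v^*\cap X_i$ form a wheel around $N(U)\cap v^*\cap Y$. So Prop.~\ref{Prop: wheel} gives
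$$\big(Z_1(U)*Z_2(U)\big)*\big(Z_1(v)*Z_2(v)\big)=\big(Z_1(U)*Z_1(v)\big)*\big(Z_2(U)*Z_2(v)\big).$$

(2) The link of $v$ in the barycentric subdivision is isomorphic to the barycentric subdivision of its link in $\Delta$. Under this isomorphism, the wall between $v^*$ and the earlier dual cells is a regular neighbourhood of the given cone. It is a ball by (P3). Apply Lemma~\ref{Lem: balls} at each step.
\end{proof}

Realize $X$ as a polyhedron in a Euclidean space. A \emph{cell decomposition} $K$ of $X$ is a finite partition into relatively open convex polytopes such that the closure of each cell is a union of cells. Order the cells by inclusion of closures. The centroids of the cells in each chain span a simplex, and these simplices form a triangulation $K'$ of $X$. We identify the vertices of $K'$ with the cells of $K$.

\begin{proposition}\label{Prop: cuts}
The functional $Z_{K'}$ does not depend on $K$.
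\end{proposition}

\begin{proof}
Let $H$ be a hyperplane, and let $\sigma$ have least dimension among the cells which meet both open sides of $H$. Each cell in $\partial\sigma$ lies in $H$ or on one open side. So replacing $\sigma$ by $\sigma_0=\sigma\cap H$ and its two open halves $\sigma_\pm$ gives a cell decomposition $K_1$. We first show that $Z_{K'}=Z_{K_1'}$.

Let $U$ be the set of cells of $K$ comparable with $\sigma$, including $\sigma$, and let $V$ be the set of the other cells. Let $U_1$ be $U$ with $\sigma$ replaced by $\sigma_0,\sigma_+,\sigma_-$. A cell in $V$ belongs to the same chains in $K$ and in $K_1$, so it has the same dual cell. Hence $Z_{K'}(V)=Z_{K_1'}(V)$, and $N(U)=N(U_1)$ as subsets of $X$. It is therefore enough to check that Lemma~\ref{Lem: dual cells}(2) applies to both $U$ and $U_1$.

For $U$, list $\sigma$ first. It is the apex at every later step. For $U_1$, list $\sigma_0$ first, and next all cells comparable with it. These include $\sigma_\pm$ and the cells above $\sigma$, and the apex is $\sigma_0$. Each remaining cell $\rho$ lies in $\partial\sigma$ and on an open side of $H$, say the positive one. Every cell of $U_1$ comparable with $\rho$ is comparable with $\sigma_+$, so $\sigma_+$ is an apex for $\rho$. Thus $Z_{K'}=Z_{K_1'}$.

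Repeating this bisection cuts every cell by $H$ without changing the functional. Given two cell decompositions, take finitely many hyperplanes such that every cell of either is an intersection of some of them and of some of their open sides. Cutting by all these hyperplanes turns both decompositions into the same one, which consists of the cells of the hyperplane arrangement contained in $X$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{Thm: invariant}]
Define $Z_X=Z_{K'}$. A homeomorphism is simplicial for suitable triangulations $K$, and both $Z$ and the pairings are invariant. This gives (a), and shows that the embedding of $X$ is irrelevant. For (b), take $X$ to be a simplex and $K$ its faces, and apply Lemma~\ref{Lem: dual cells}(2) with the top cell first. Property (d) is Prop.~\ref{Prop: perfect}. For (e), take a triangulation $K$ with $X_1$ and $X_2$ as subcomplexes, and apply Lemma~\ref{Lem: dual cells}(1).

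Property (c) holds when $Y$ is a ball. If it holds for both pieces of a splitting $Y=Y_1\cup_PY_2$, then
$$Z_{Y\times I}=Z_{Y_1\times I}*Z_{Y_2\times I}=Z_{Y_1}*Z_{Y_2}=Z_Y,$$
because $P\times I$ and $P$ have the same pairing by (c) at stage $d-1$. So (c) follows by induction on the number of handles. This completes stage $d$.
\end{proof}

\section{Alterfold TQFT}\label{Sec: TQFT}

\subsection{Reflection Positivity}

\begin{proposition}\label{Prop: positive}
Assume (RP) and (CF). Then $Z_X(\theta x)=\overline{Z_X(x)}$, where the left side uses the opposite orientation. Moreover $(x,y)=\langle x,\theta y\rangle$ is a positive definite inner product on every skein space.
\end{proposition}

\begin{proof}
Theorem~\ref{Thm: invariant} applies by Lemma~\ref{Lem: RP}. The first claim holds for balls. If it holds for a wall, then $\theta$ takes dual bases to dual bases, so \eqref{Equ: star} preserves the claim. It follows for all $X$ by induction on the dimension and on the number of handles. In particular $(\cdot,\cdot)$ is Hermitian.

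Positivity holds on balls by (RP), and passes to tensor products. For a handle of positive index, use \eqref{Equ: resolution} with self-adjoint $\alpha$ and orthonormal $e$. Then $e^\vee\cup\alpha=\theta(e\cup\alpha)$, so
$$(u,u)=\sum_{\alpha,e}\frac{\Tr(\alpha)}{\mu(\alpha)}\,|(u,e\cup\alpha)|^2\geq0 .$$
The form is non-degenerate, hence positive definite.
\end{proof}

\subsection{The Functor}

\begin{definition}
An \emph{alterfold boundary} $(E,F,c)$ consists of a closed oriented $n$-manifold $E$, a codimension zero submanifold $F$, and a slice $c$ on $\partial F$. An \emph{alterfold cobordism} $(M,B,\cM)$ from $(E_0,F_0,c_0)$ to $(E_1,F_1,c_1)$ consists of a cobordism $M$ from $E_0$ to $E_1$, a codimension zero submanifold $B$ with $B\cap E_i=F_i$, and a diagram $\cM$ with boundary $c_0\sqcup c_1$ on the hypersurface separating $B$ from its complement. Thus $\partial B=F_0\cup|\cM|\cup\bar F_1$. Cobordisms are taken up to homeomorphism relative to the boundary.

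An \emph{$n+1$ alterfold TQFT} is a symmetric monoidal functor from this category to finite dimensional vector spaces which assigns $\K$ to every $(E,\emptyset,\emptyset)$. It is \emph{unitary} if its partition function is reflection positive.
\end{definition}

In \cite{Liu24}, $F$ and $B$ are the $B$-colored parts, and their complements are $A$-colored.

\begin{theorem}[Liu]\label{Thm: Alterfold TQFT}
Let $Z$ be a complex linear functional on labelled stratified manifolds with support $S^n$ which satisfies (RP), (HI) and (CF), and let $\zeta>0$. Then there is a unitary $n+1$ alterfold TQFT whose value on a closed alterfold $(M,B,\cM)$ with $B$ a ball is $\zeta Z(\cM)$.

Over any field $\K$, conditions (HI), (CF) and strong semisimplicity give an $n+1$ alterfold TQFT with the same property, for every $\zeta\neq0$.
\end{theorem}

\begin{proof}
Replacing $Z$ by $\zeta Z$ multiplies traces by $\zeta$, and multiplies $\mu(\alpha)$ by $1$ or $\zeta^2$ according as $m$ is odd or even. The hypotheses are preserved, so we may take $\zeta=1$. By Lemma~\ref{Lem: RP}, Theorem~\ref{Thm: invariant} applies in both cases.

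Assign $\Sk(F;c)$ to $(E,F,c)$. It is finite dimensional by (d), and it is $\K$ when $F=\emptyset$. To $(M,B,\cM)$ assign the linear map $\Phi:\Sk(F_0;c_0)\to\Sk(F_1;c_1)$ determined by
$$\langle\Phi x,y\rangle=Z_B(x\cup\cM\cup y),\qquad y\in\Sk(\bar F_1;c_1).$$
It exists by (d) and depends only on the homeomorphism class by (a). For composable cobordisms, (e) gives
$$Z_{B\cup B'}(x\cup\cM\cup\cM'\cup y)=\sum_e\langle\Phi x,e^\vee\rangle\langle\Phi'e,y\rangle=\langle\Phi'\Phi x,y\rangle .$$
By (c), the mapping cylinder of a homeomorphism gives the induced map of skein spaces. So identities and symmetries are preserved. By (e) with empty wall, disjoint union goes to tensor product. Thus we have a symmetric monoidal functor, and (b) gives its value when $B$ is a ball.

Under (RP), Prop.~\ref{Prop: positive} shows that the state spaces are Hilbert spaces and that the reflected cobordism gives the adjoint map. Hence the partition function of a linear combination of cobordisms from $\emptyset$, glued to its reflection, is the squared norm of a vector. So the TQFT is unitary.
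\end{proof}

\begin{remark}
In \cite{Liu24}, the state space is the span of cobordisms from $\emptyset$ modulo the radical of the partition function. Every diagram on $F$ is the value of such a cobordism, with $B=F\times I$, and the pairing is perfect. So this recipe, applied to our partition function, returns $\Sk(F;c)$.
\end{remark}

\end{document}
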